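\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.95in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\bbf}{\mathbb F}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbm}{\mathbb M}
\newcommand{\scrr}{\mathscr R}
\newcommand{\calo}{\mathcal O}
\newcommand{\calb}{\mathcal B}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\ttt}{\mathtt t}
\newcommand{\tts}{\mathtt s}
\newcommand{\tta}{\mathtt A}
\newcommand{\ttc}{\mathtt C}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\spe}[1]{\mathrm S^{#1}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
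\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title[Higher level KLR algebras in types $\ttc_\infty$ and $\tta_\infty$]{Matrix factorisations and higher level cyclotomic KLR algebras in types $\ttc_\infty$ and $\tta_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cyclotomic KLR algebras of type $\ttc_\infty$ and weight $\ell\La_0$ are stable endomorphism algebras of explicit modules over the hypersurfaces of Khovanov--Rozansky's $\mathfrak{sl}_{2\ell}$ theory. It follows that level $\ell$ in type $\ttc_\infty$ and level $2\ell$ in type $\tta_\infty$ have derived Morita equivalent dg enhancements. We also express simple characters and decomposition numbers, for all $\ell$ at once, in terms of one family of modules over polynomial rings.
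\end{abstract}

\maketitle

\section{Introduction}

The KLR algebras of Khovanov--Lauda and Rouquier \cite{KL09,KL11,Rou08} have finite-dimensional cyclotomic quotients, which categorify the integrable highest weight modules of quantum groups \cite{KK12,Web17}. In type $\tta$ these quotients can be studied through several other models. They are blocks of Hecke algebras \cite{BK09}, and those attached to multiples of a fundamental weight also arise from the matrix factorisations of Khovanov--Rozansky link homology \cite{KR08,Wu14,MY19}.

In type $\ttc$ there is a theory of graded Specht modules \cite{APS19,EM24}, but the simple modules are poorly understood. Bowman, Muth, Speyer and Sutton \cite{BMSS} recently showed that level one in type $\ttc_\infty$ is graded Morita equivalent to level two in type $\tta_\infty$. They single out the extension of this `folding' to higher levels and to affine types as the central problem. Li, Speyer and Tan have treated the level one affine core blocks, while computations of Chung, Mathas and Speyer show that canonical bases do not control type $\ttc$ in general, even in characteristic zero (see the closing remarks of \cite{BMSS} for both).

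In this paper we establish a folding theorem for type $\ttc_\infty$ in every level. To a block $\beta$ we attach a ring $\calo_\beta$ of partially symmetric polynomials and an explicit $\calo_\beta$-module $\bbm_\beta$. This module is built from $\bbf[x+x',xx']/(x+x')$ using only type $\tta$ operations, and it does not depend on the level. The level enters through the power sum $W_\ell\in\calo_\beta$ of degree $2\ell+1$, which is the potential of the $\mathfrak{sl}_{2\ell}$ theory. Provided that the characteristic does not divide $2(2\ell+1)$, we prove that
\[
\scrr^{\ell\La_0}_\beta(\ttc_\infty)\;\cong\;\End_{\Dsg(\calo_\beta/W_\ell)}(\bbm_\beta)
\]
as graded algebras, and that the odd morphisms in this singularity category vanish (Theorem~\ref{iso}). Every other level $\ell$ algebra of type $\ttc_\infty$ is a quotient of an endomorphism algebra of the same kind (Corollary~\ref{allweights}).

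This identifies the higher level form of the equivalence in \cite{BMSS}. When $\ell$ divides the number of $0$-nodes, a level $2\ell$ algebra of type $\tta_\infty$ is an idempotent truncation of $\scrr^{\ell\La_0}_\beta$. For $\ell>1$ the truncation usually kills simple modules, so it is not a Morita equivalence. However, both algebras are the cohomology of natural dg algebras, and these \emph{are} derived Morita equivalent (Theorem~\ref{morita}). The doubling of the level mirrors classical invariant theory. Invariants of $\mathrm{SL}_{2\ell}$ are generated by the determinant, those of $\mathrm{Sp}_{2\ell}$ by the symplectic form, and the two generators agree precisely when $\ell=1$.

Letting $\ell$ grow, we obtain a type $\ttc$ analogue of Soergel's structure theorem \cite{Soe90}. Graded simple characters are the multiplicities of the indecomposable summands of $\bbm_\beta$, and decomposition numbers are alternating sums of their generic ranks (Corollaries~\ref{struktur} and~\ref{decomp}). This yields new Morita equivalences between type $\ttc$ blocks and a product formula (Corollary~\ref{symmetries}).

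The closest earlier result is the type $\tta$ theorem of Mackaay and Yonezawa \cite{MY19}. Their proof constructs a categorical action on matrix factorisations, whereas ours rests on a depth argument. The complex to which we apply it is modelled on Rasmussen's differentials \cite{Ras15} and the dg enhancements of Naisse and Vaz \cite{NV17}. Lemma~\ref{mackey} is a commutative counterpart of an exact sequence of Kang and Kashiwara \cite{KK12}, and our semisimple deformation is a content system in the sense of Evseev and Mathas \cite{EM24}. Similar module categories over Soergel bimodules are studied in \cite{LR22}. We do not treat affine type $\ttc$, and we do not obtain a closed combinatorial formula for the decomposition numbers.

\section{Background}

Throughout, $\bbf$ is an algebraically closed field of characteristic different from $2$.

\subsection{Cyclotomic Khovanov--Lauda--Rouquier algebras}

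Let $I=\bbz_{\geq0}$. We realise the simple roots of type $\ttc_\infty$ as $\alpha_0=2\eps_1$ and $\alpha_i=\eps_{i+1}-\eps_i$ for $i\geq1$, where the $\eps_i$ are orthonormal. For $\beta$ in the positive root lattice we write
\[
\beta=\sum_{i\geq0}a_i\alpha_i=\sum_{i\geq 1}k_i\eps_i,\qquad a=a_0=\tfrac12\sum_i k_i,\qquad n=\sum_i a_i,
\]
and $I^\beta=\{\bfi\in I^n\mid\alpha_{i_1}+\dots+\alpha_{i_n}=\beta\}$. Set $Q_{0,1}(u,v)=u-v^2$ and $Q_{i,i+1}(u,v)=u-v$ for $i\geq1$. Set also $Q_{j,i}(u,v)=Q_{i,j}(v,u)$, $Q_{i,i}=0$, and $Q_{i,j}=1$ for $|i-j|>1$.

The {\sf KLR algebra} $\scrr_\beta$ is generated by orthogonal idempotents $e(\bfi)$ for $\bfi\in I^\beta$, with sum $1$, by elements $y_1,\dots,y_n$ commuting with each other and with the $e(\bfi)$, and by $\psi_1,\dots,\psi_{n-1}$. The remaining relations are $\psi_re(\bfi)=e(s_r\bfi)\psi_r$, $\psi_r\psi_s=\psi_s\psi_r$ for $|r-s|>1$, and
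\begin{align*}
(\psi_ry_s-y_{s_r(s)}\psi_r)e(\bfi)&=\delta_{i_r,i_{r+1}}(\delta_{s,r+1}-\delta_{s,r})e(\bfi),\\
\psi_r^2e(\bfi)&=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bfi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bfi)&=\delta_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_r,y_{r+1})-Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e(\bfi).
\end{align*}
It is graded by $\deg y_re(\bfi)=(\alpha_{i_r},\alpha_{i_r})$ and $\deg\psi_re(\bfi)=-(\alpha_{i_r},\alpha_{i_{r+1}})$. It acts on $\bigoplus_{\bfi}\bbf[y_1,\dots,y_n]e(\bfi)$, see \cite[\S3.2]{Rou08}, with
\begin{equation}\label{polyrep}
\psi_r\cdot fe(\bfi)=\begin{cases}
(y_r-y_{r+1})^{-1}(s_rf-f)\,e(\bfi)&\text{if }i_r=i_{r+1},\\
(s_rf)\,e(s_r\bfi)&\text{if }i_r<i_{r+1},\\
Q_{i_{r+1},i_r}(y_r,y_{r+1})(s_rf)\,e(s_r\bfi)&\text{if }i_r>i_{r+1}.
\end{cases}
\end{equation}

For a dominant weight $\La$, the {\sf cyclotomic KLR algebra} $\scrr^\La_\beta$ is the quotient by the relations $y_1^{\langle\alpha_{i_1}^\vee,\La\rangle}e(\bfi)=0$. We write $\scrr^\infty_\beta$ for the quotient by the $e(\bfi)$ with $i_1\neq0$. It surjects onto every $\scrr^{\ell\La_0}_\beta$, and each of its graded simple modules factors through one of these. If $\gamma$ does not involve $\alpha_0$, then $\scrr_\gamma$ is a KLR algebra of type $\tta_\infty$, and we denote its cyclotomic quotients by $\scrr^\lambda_\gamma(\tta_\infty)$.

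We use three standard facts. First, the ungraded characters $(\dim e(\bfi)D)_{\bfi}$ of the graded simple modules $D$, taken up to shift, are linearly independent \cite{KL09,KL11}. Secondly, $\scrr^{\La}_\beta$ is a graded symmetric algebra, so that its components of degrees $j$ and $2(\La,\beta)-(\beta,\beta)-j$ are dual \cite{SVV17}. For $\La=\ell\La_0$ we have
\begin{equation}\label{defect}
2(\La,\beta)-(\beta,\beta)=\sum_i k_i(2\ell-k_i)=:d_\beta .
\end{equation}
Thirdly, the $i$-induction and $i$-restriction functors $\Ind_i$ and $\Res_i$ define a categorical action \cite{KK12,Web17}, and the simple modules form the crystal of the highest weight module $V(\La)$ \cite{LV11}. Rouquier's theorem on minimal categorifications then takes the following form, where $\Ind_\bfi$ and its adjoint $\Res_\bfi$ denote composites.

\begin{thm}[{\cite[\S5.1]{Rou08}, \cite[\S4]{Rou12}}]\label{minimal}
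Let $J\subset I$ be finite, and let $L$ be a simple $\scrr^\La_\omega$-module with $\Res_iL=0$ for all $i\in J$. Let $\lambda$ be the restriction of $\La-\omega$ to $J$, and let $\gamma$ be supported on $J$. Then $\Res_\bfi\Ind_\bfj L$ is a direct sum of shifts of $L$ for $\bfi,\bfj\in I^\gamma$, and $\End(\bigoplus_{\bfi\in I^\gamma}\Ind_\bfi L)$ is isomorphic to the cyclotomic KLR algebra of type $J$ attached to $\lambda$ and $\gamma$.
\end{thm}

\subsection{$\ell$-partitions and Specht modules}

An {\sf $\ell$-partition} is a tuple $\nu=(\nu^{(1)},\dots,\nu^{(\ell)})$ of partitions. A node in row $r$ and column $c$ of any component has {\sf residue} $|c-r|$, and the {\sf content} of $\nu$ is the sum of the corresponding simple roots. We describe each component by its {\sf Frobenius coordinates}, the arm and leg lengths of its diagonal nodes. A diagonal hook with arm length $p$ and leg length $q$ has content $\eps_{p+1}+\eps_{q+1}$. So if $\nu$ has content $\beta$, then $k_i$ counts the Frobenius coordinates equal to $i-1$, and $0\leq k_i\leq2\ell$. We write $\Std(\nu)$ for the set of standard tableaux of shape $\nu$, and $\bfi^\ttt$ for the residue sequence of a tableau $\ttt$.

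\begin{thm}[{\cite[Theorem A]{EM24}}]\label{cellular}
The algebra $\scrr^{\ell\La_0}_\beta$ is graded cellular. Its cell modules, the {\sf Specht modules} $\spe\nu$, are indexed by the $\ell$-partitions of content $\beta$, and $\dim e(\bfi)\spe\nu=|\{\ttt\in\Std(\nu)\mid\bfi^\ttt=\bfi\}|$. In particular, $\dim\scrr^{\ell\La_0}_\beta=\sum_\nu|\Std(\nu)|^2$.
\end{thm}

\subsection{Singularity categories}

Let $\calo$ be a polynomial ring and $0\neq W\in\calo$. The {\sf singularity category} $\Dsg(\calo/W)$ is the quotient of the bounded derived category of finitely generated $\calo/W$-modules by the perfect complexes. It is the homotopy category of the $\bbz/2$-graded dg category of matrix factorisations of $W$ \cite{Buc21,Eis80}. For $\calo/W$-modules $M$ and $M'$ we write $\sHom_W(M,M')$ for the morphisms $M\to M'$ in this category, and we call the morphisms $M\to M'[1]$ {\sf odd}. These spaces are supported at critical points of $W$, and may be computed after completing there. If $W$, $M$ and $M'$ are graded, then so is $\sHom_W(M,M')$, and the natural map from $\Hom_\calo(M,M')$ preserves degrees. We need three further facts.

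\smallskip\noindent
{\bf (S1)} \cite[\S7]{Eis80}. Let $(G,\partial_0)$ be a finite free $\calo$-resolution of $M$. There are maps $\partial_j$ for $j\geq1$, raising homological degree by $2j-1$, with $(\sum_{j\geq0}\partial_j)^2=W$. The $\bbz/2$-graded complex $\Hom_\calo(G,M')$ with differential $\sum_j\partial_j^*$ computes $\sHom_W(M,M')$ and the odd morphisms.

\smallskip\noindent
{\bf (S2)} \cite{AR87,IT13}. Suppose that $\calo$ has $2a$ homogeneous generators, with positive degrees summing to $\Sigma$, and that $W$ is homogeneous with no critical point other than the origin. For graded $M$, the components of $\sEnd_W(M)$ of degrees $j$ and $a\deg W-\Sigma-j$ are dual. This is Auslander--Reiten duality: $\calo/W$ has dimension $2a-1$, its canonical module is $\calo/W$ shifted by $\deg W-\Sigma$, and $[2]$ is the shift by $\deg W$.

\smallskip\noindent
{\bf (S3)} \cite{Tak10}. Under the same hypotheses, every non-zero object generates $\Dsg(\calo/W)$ as a thick subcategory.

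\subsection{Strands and histories}\label{strands}

Suppose that all $k_i\geq0$. Let $\calo_\beta$ be the polynomial ring on the coefficients of generic monic polynomials $P_1(t),P_2(t),\dots$ of degrees $k_1,k_2,\dots$, graded so that each $P_i$ is homogeneous when $\deg t=2$. We picture the roots of $P_i$ as lying on the $i$th of a row of {\sf strands}. If some $k_i<0$, all modules attached to $\beta$ are zero by convention. For $i\geq1$ we define exact functors by
\begin{align*}
F_0M&=M[y], &&\text{with $P_1$ replaced by $(t^2-y)P_1$},\\
F_iM&=M[x]/P_i(x)M[x], &&\text{with $P_i,P_{i+1}$ replaced by $P_i/(t-x),\ (t-x)P_{i+1}$},\\
E_iM&=M[x]/P_{i+1}(x)M[x], &&\text{with $P_i,P_{i+1}$ replaced by $(t-x)P_i,\ P_{i+1}/(t-x)$}.
\end{align*}
Thus $F_0$ creates a pair of roots $\pm\sqrt y$ on the first strand, $F_i$ moves a root to the right, and $E_i$ moves a root to the left. Starting from $\calo_0=\bbf$, we set
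\[
M_\bfi=F_{i_n}\cdots F_{i_1}\bbf,\qquad\bbm_\beta=\bigoplus_{\bfi\in I^\beta}M_\bfi .
\]
We call the $r$th adjoined variable $y_r$. Then $M_\bfi$ is the quotient of $\bbf[y_1,\dots,y_n]$ by one relation, monic in $y_r$, for each $r$ with $i_r\neq0$. We place its generator in degree $-\sum(\alpha_{i_r},\alpha_{i_s})$, summed over the pairs $r<s$ with $i_r>i_s$.

The polynomial $\Pi=\prod_iP_i$ acts on $M_\bfi$ as $\prod_{i_r=0}(t^2-y_r)$. Let $Z_a\subset\calo_\beta$ be the subring generated by the coefficients of the even powers of $t$ in $\Pi$, and let $Y\subset\Spec\calo_\beta$ be defined by the $a$ coefficients of the odd powers. Then $M_\bfi$ is an $\calo_Y$-module which is free of finite rank over $Z_a$. In particular it is Cohen--Macaulay of codimension $a$, and so has projective dimension at most $a$ over $\calo_\beta$.

Let $u_1,\dots,u_a$ be indeterminates. A {\sf state} is a distribution of the $2a$ elements $\pm u_b$ among the strands, with $k_i$ of them on strand $i$. The states are the geometric points of $Y$ above the generic point of $\Spec Z_a$. We write $\rk_\sigma M$ for the dimension of the fibre of an $\calo_Y$-module $M$ at a state $\sigma$.

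A {\sf history} of type $\bfi$ starts from empty strands and has $n$ steps. If $i_r=0$, step $r$ places an unused pair $\pm u_b$ on the first strand, and we set $y_r=u_b^2$. Otherwise step $r$ moves an element $x$ from strand $i_r$ to strand $i_r+1$, and we set $y_r=x$. All of the roots involved are simple, so the generic fibre of $M_\bfi$ over $Z_a$ is reduced, and its geometric points are the histories. Hence a polynomial is zero in $M_\bfi$ if and only if it vanishes on all histories, and
\[
m_\bfi(\sigma):=\rk_\sigma M_\bfi
\]
is the number of histories of type $\bfi$ ending at $\sigma$.

Finally, given an odd polynomial $w(t)$, the sum $W=\sum_{\Pi(x)=0}w(x)\in\calo_\beta$ annihilates every $M_\bfi$. The derivative of $W$ in the direction of a variation $\dot P_i$ of $P_i$ is minus the coefficient of $t^{-1}$ in $w'\dot P_i/P_i$. So a point is critical if and only if every $P_i$ divides $w'$. We write $W_\ell$ for the element obtained from $w=t^{2\ell+1}$. If $2\ell+1\neq0$ in $\bbf$, then $W_\ell$ has no critical point other than the origin.

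\section{The isomorphism theorem}

From now on we assume that $\beta\neq0$ and that all $k_i\geq0$, and we often write $\calo=\calo_\beta$ and $\bbm=\bbm_\beta$. We first put a KLR action on $\bbm$, and then control its self-extensions over $\calo$.

\begin{lem}\label{action}
The action \eqref{polyrep} descends to a graded homomorphism $\scrr^\infty_\beta\to\End_\calo(\bbm)$.
\end{lem}

\begin{proof}
Take a history of type $s_r\bfi$. Interchanging its steps $r$ and $r+1$ gives a history of type $\bfi$ with the same final state, unless step $r+1$ moves an element which arrived at step $r$. In this exceptional case $i_r=i_{r+1}+1$, and the factor $Q_{i_{r+1},i_r}(y_r,y_{r+1})$ in \eqref{polyrep} vanishes on our history. If $i_r=i_{r+1}$, then $y_r\neq y_{r+1}$ on our history. In every case, the value of $\psi_r\cdot fe(\bfi)$ is a linear combination of values of $f$ on histories of type $\bfi$ with the same final state. So $\psi_r$ is well defined and $\calo$-linear. The grading on $M_\bfi$ was chosen to make it homogeneous of the correct degree, and $M_\bfi=0$ if $i_1\neq0$.
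\end{proof}

\begin{lem}\label{typeA}
Let $i\geq1$. Up to grading shift we have $\Ext^*(F_iM,M')\cong\Ext^*(M,E_iM')$, linearly over $Z_a$. Moreover, $E_iM_\bfj$ is a summand of a direct sum of shifts of modules $M_{\bfj'}$.
\end{lem}

\begin{proof}
Each of $F_i$ and $E_i$ is an induction followed by a restriction along Frobenius extensions of rings of partially symmetric polynomials, and neither changes $\Pi$. This gives the first claim. These functors form the equivariant flag $2$-representation of Khovanov and Lauda \cite[\S6.3]{KL10}. Hence $E_iF_j\cong F_jE_i$ for $j\neq0,i$, and $E_iF_i$ is a summand of the direct sum of $F_iE_i$ and some shifts of the identity. Also $E_iF_0\cong F_0E_i$, because $E_i$ extracts a root from $P_{i+1}$ and $F_0$ only multiplies $P_1$. Since $E_i\bbf=0$, the second claim follows by induction on the length of $\bfj$.
\end{proof}

The adjoint of $F_0$ is not exact. The substitution $P_1\mapsto(t^2-y)P_1$ defines a finite ring homomorphism $\calo_\beta\to\calo_{\beta-\alpha_0}[y]$, and we set
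\[
E_0X=\calo_{\beta-\alpha_0}[y]\otimes^{\mathbf L}_{\calo_\beta}X,
\]
a complex of $\calo_{\beta-\alpha_0}[y]$-modules. The two rings are polynomial rings whose dimensions differ by one. Duality for finite maps therefore gives, up to grading shift,
\begin{equation}\label{adjoint}
\RHom_{\calo_\beta}(F_0M,X)\cong\RHom_{\calo_{\beta-\alpha_0}}(M,E_0X)[-1].
\end{equation}
We write $\bfj\setminus r$ for the sequence obtained from $\bfj$ by deleting its $r$th entry.

\begin{lem}\label{mackey}
In the derived category of $\calo_{\beta-\alpha_0}[y]$-modules, $E_0M_\bfj$ is an iterated extension of the objects $M_{\bfj\setminus r}[y]$ and $M_{\bfj\setminus r}[y][1]$, each occurring once for each $r$ with $j_r=0$.
\end{lem}

\begin{proof}
We have $E_0F_i\cong F_iE_0$ for $i\geq1$. This is clear for $i>1$, and for $i=1$ both sides are derived pullback to the ring of factorisations $P_1=(t-x)(t^2-y)P''$. By induction, it remains to show that $E_0F_0M$ is an iterated extension of $F_0E_0M$, $M[y]$ and $M[y][1]$.

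Only the first strand is involved. Let $P$ be its polynomial for the module $M$, let $k=\deg P$, and let $P'$ be a second generic monic polynomial of degree $k$. Let $y'$ be the variable adjoined by $F_0$. Then $E_0F_0M=\mathcal K\otimes_{\bbf[P]}M$, viewed as a complex over $\bbf[P',y]$, where $\mathcal K$ is the Koszul complex over $\bbf[P,P',y,y']$ on the $k+2$ coefficients of
\[
\Phi=(t^2-y)P'-(t^2-y')P.
\]

\smallskip\noindent
{\bf Case 1: $k\leq1$.} Here $F_0E_0M=0$, and $\Phi=(t^2-y)(P'-P)+(y'-y)P$. After a unitriangular change, the coefficients of $\Phi$ become the $k$ coefficients of $P'-P$, followed by $y'-y$ and $0$. So $\mathcal K$ has homology $\bbf[P,y]$ in degrees $0$ and $1$, as required.

\smallskip\noindent
{\bf Case 2: $k\geq2$.} Write $P=(t^2-y)U+T$ and $P'=(t^2-y')U'+T'$, where $T=T_0+T_1t$ and $T'$ have degree at most one. The coefficients of $U,U',T,T'$, together with $y$ and $y'$, are coordinates on $\bbf[P,P',y,y']$. With $\delta=y'-y$ we have
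\[
\Phi=(t^2-y)(t^2-y')(U'-U)+(t^2-y)(T'-T)+\delta T .
\]
So the coefficients of $\Phi$ differ unitriangularly from those of $U'-U$, $T'-T$ and $\delta T$. Therefore $\mathcal K$ is quasi-isomorphic to the Koszul complex on $(\delta T_0,\delta T_1)$ over $C=\bbf[U,T,y,y']$. This has $H_2=0$ and $H_1\cong C/(\delta)$, and there is an exact sequence
\[
0\longrightarrow C/(T_0,T_1)\xrightarrow{\ \delta\ }H_0\longrightarrow C/(\delta)\longrightarrow0 .
\]
On $C/(\delta)=\bbf[P,y]$ we have $P'=P$, so these two pieces contribute $M[y][1]$ and $M[y]$. On $C/(T_0,T_1)=\bbf[U,y,y']$ we have $P=(t^2-y)U$ and $P'=(t^2-y')U$, so this piece contributes $F_0E_0M$.
\end{proof}

\begin{prop}\label{free}
For $\bfi,\bfj\in I^\beta$, each $\Ext^p_\calo(M_\bfi,M_\bfj)$ is a free $Z_a$-module of finite rank.
\end{prop}

\begin{proof}
Set $\langle\bfi,\bfj\rangle=\sum_\sigma m_\bfi(\sigma)m_\bfj(\sigma)$. At a state $\sigma$, the scheme $Y$ is smooth of codimension $a$, and $M_\bfi$ is a free $\calo_Y$-module of rank $m_\bfi(\sigma)$. Using the Koszul resolution of $\calo_Y$, we see that $\Ext^*_\calo(M_\bfi,M_\bfj)$ has total rank $2^a\langle\bfi,\bfj\rangle$ over $Z_a$.

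We prove freeness by induction on $n$, the case $n=0$ being trivial. If $i_n\geq1$, then Lemma~\ref{typeA} and induction show that our module is a graded summand of a free module, and so it is free. Suppose that $\bfi=(\bfi',0)$. By \eqref{adjoint} and Lemma~\ref{mackey}, $\RHom(M_\bfi,M_\bfj)$ is an iterated extension of shifts of the complexes $\RHom(M_{\bfi'},M_{\bfj\setminus r})[y]$, two for each $r$ with $j_r=0$. By induction their cohomology is free over $Z_{a-1}[y]$, which is free of rank $a$ over $Z_a$. The sum of their total ranks over $Z_a$ is therefore
\[
2^a\,a\sum_{j_r=0}\langle\bfi',\bfj\setminus r\rangle .
\]
We claim that this equals $2^a\langle\bfi,\bfj\rangle$. Indeed, consider histories of types $\bfi$ and $\bfj$ with the same final state. There are $a$ choices for the pair created in the last step of the first history. This pair ends on the first strand, so in the second history it is created at some step $r$ and never moves. Deleting it gives the claim.

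Total rank is subadditive in exact triangles, with equality only when the connecting maps have torsion image. So equality holds at every stage of our iterated extension. Inductively, each connecting map is a map between free modules with torsion image, and hence is zero. Thus $\Ext^*_\calo(M_\bfi,M_\bfj)$ is an iterated extension of free modules.
\end{proof}

\begin{prop}\label{even}
Suppose that $2\ell+1\neq0$ in $\bbf$. Then there are no odd morphisms from $\bbm$ to itself in $\Dsg(\calo/W_\ell)$, and there is an exact sequence
\[
\Ext^1_\calo(\bbm,\bbm)\longrightarrow\End_\calo(\bbm)\longrightarrow\sEnd_{W_\ell}(\bbm)\longrightarrow0,
\]
in which the first map is homogeneous of degree $4\ell+2$.
\end{prop}

\begin{proof}
Apply (S1) to a graded free resolution $G$ of $\bbm$ of length at most $a$. Unroll the resulting complex to $\Hom_\calo(G,\bbm)[u^{\pm1}]$, where $u$ has cohomological degree $2$ and the differential is $\sum_ju^j\partial_j^*$. The filtration by powers of $u$ is finite in each degree. The first page of its spectral sequence consists of copies of the complex
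\begin{equation}\label{page}
0\longrightarrow\Ext^a_\calo(\bbm,\bbm)\xrightarrow{\ \partial_1^*\ }\cdots\xrightarrow{\ \partial_1^*\ }\Ext^1_\calo(\bbm,\bbm)\xrightarrow{\ \partial_1^*\ }\End_\calo(\bbm).
\end{equation}

Choose a basis of $G$, and apply a partial derivative $\theta$ of $\calo$ to the matrix identities $\partial_0^2=0$ and $\partial_0\partial_1+\partial_1\partial_0=W_\ell$. The first shows that $\theta(\partial_0)$ induces maps $\Ext^p\to\Ext^{p+1}$. The second shows that these maps form a null-homotopy for multiplication by $\theta(W_\ell)$ on \eqref{page}. So the homology of \eqref{page} is killed by the Jacobian ideal of $W_\ell$, and is finite-dimensional.

By Proposition~\ref{free}, \eqref{page} is a complex of length $a$ of free modules over the polynomial ring $Z_a$, which has depth $a$. The acyclicity lemma \cite[Lemme 1.8]{PS73} says that such a complex with finite length homology is exact except at its right-hand end. So the spectral sequence degenerates on the second page, and the result follows.
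\end{proof}

We can now construct our map. We allow a general odd potential, because the proof of bijectivity will use a deformation.

\begin{thm}\label{hom}
Let $w$ be a non-zero odd polynomial, with coefficients in $\bbf$ or in $\bbf[z]$. Write $w'=h(t^2)$, and let $W$ be as in Section~\ref{strands}. Then $h(y_1)$ acts as zero on $\bbm$ in the singularity category of $W$. In particular, if $2\ell+1\neq0$ in $\bbf$, then Lemma~\ref{action} induces a homomorphism of graded algebras
\[
\varphi:\scrr^{\ell\La_0}_\beta\longrightarrow\sEnd_{W_\ell}(\bbm_\beta).
\]
\end{thm}

\begin{proof}
We suppress any extension of scalars to $\bbf[z]$. Let $x,x'$ be the roots of $P_1$ for $\calo_{\alpha_0}$, and let $e_1=x+x'$. Then $w(x)+w(x')=e_1g$ with $g\equiv h(-xx')$ modulo $e_1$. For $i_1=0$, put $\widetilde M=F_{i_n}\cdots F_{i_2}\calo_{\alpha_0}$. This module is free over $\calo_{\alpha_0}$, the element $W$ acts on it as $e_1g$, and $M_\bfi=\widetilde M/e_1\widetilde M$. Multiplication by $h(y_1)$ on $M_\bfi$ is the composite
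\[
\widetilde M/e_1\widetilde M\xrightarrow{\ g\ }\widetilde M/W\widetilde M\longrightarrow\widetilde M/e_1\widetilde M .
\]
Since $W$ is a non-zero-divisor on $\widetilde M$, reducing a finite free $\calo$-resolution of $\widetilde M$ modulo $W$ shows that the middle term is perfect over $\calo/W$.
\end{proof}

\begin{thm}\label{iso}
Suppose that $2\ell+1\neq0$ in $\bbf$. Then $\varphi:\scrr^{\ell\La_0}_\beta\to\sEnd_{W_\ell}(\bbm_\beta)$ is an isomorphism of graded algebras, and $\bbm_\beta$ has no odd endomorphisms in $\Dsg(\calo_\beta/W_\ell)$.
\end{thm}

\begin{proof}
The last claim is part of Proposition~\ref{even}. Let $c=\dim\scrr^{\ell\La_0}_\beta$.

\smallskip\noindent
{\bf Step 1: the deformation.} Set $h(y)=y^\ell+1$ if $\ell\neq0$ in $\bbf$, and $h(y)=y^\ell+y^{\ell-1}+1$ otherwise. In both cases $h$ has distinct non-zero roots $\zeta_1^2,\dots,\zeta_\ell^2$, and $h(t^2)=w'(t)$ for an odd polynomial $w$. Let $z$ have degree $2$, and let $W(z)\in\calo[z]$ be the potential attached to $z^{2\ell+1}w(t/z)$. Then $W(0)$ is a non-zero multiple of $W_\ell$. Let
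\[
R_z=\scrr^\infty_\beta[z]/\bigl(z^{2\ell}h(y_1/z^2)\bigr),\qquad H_z=\sEnd_{W(z)}(\bbm[z]).
\]
Theorem~\ref{hom} gives a graded $\bbf[z]$-linear map $\varphi_z:R_z\to H_z$. Since $R_z/zR_z=\scrr^{\ell\La_0}_\beta$, the graded Nakayama lemma shows that $R_z$ is generated by $c$ elements over $\bbf[z]$.

The complex (S1) for $W(z)$ is free over $\bbf[z]$, and it specialises at $z=0$ to a complex with no odd cohomology. By the long exact sequence and Nakayama's lemma, it has no odd cohomology itself, $z$ acts injectively on $H_z$, and $H_z/zH_z=\sEnd_{W_\ell}(\bbm)$. So $H_z$ is graded free of finite rank, and $H_z/(z-1)H_z=\sEnd_{W(1)}(\bbm)$. The map $\varphi_z$ specialises to $\varphi$ at $z=0$. We denote its specialisation at $z=1$ by $\varphi_1:R_1\to H_1$, and note that $\dim R_1\leq c$.

\smallskip\noindent
{\bf Step 2: $\varphi_1$ is an isomorphism.} For an $\ell$-partition $\nu$ of content $\beta$, define a point $\sigma_\nu\in\Spec\calo$ as follows. Place $\zeta_j$ on strand $p+1$ for each arm length $p$ of $\nu^{(j)}$, and place $-\zeta_j$ on strand $q+1$ for each leg length $q$ of $\nu^{(j)}$. The points $\sigma_\nu$ are distinct, and at each of them every $P_i$ has simple roots. For $\ttt\in\Std(\nu)$ define $\xi_\ttt\in\bbf^n$ by setting its $r$th coordinate equal to $\zeta_j$, $\zeta_j^2$ or $-\zeta_j$, according as the entry $r$ lies above, on or below the diagonal of component $j$.

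Adding a diagonal node creates the pair $\pm\zeta_j$ on the first strand, and adding any other node moves a root one strand to the right. So $\xi_\ttt$ is a point of $\Spec M_{\bfi^\ttt}$ above $\sigma_\nu$, and every root extracted on the way to it is simple. The $2a$ roots serve as coordinates on the completion $\widehat\calo$ at $\sigma_\nu$, and $\ttt$ groups them into pairs $x_b,x_b'$ which were created together. The completion of $M_{\bfi^\ttt}$ at $\xi_\ttt$ is
\[
\widehat M_\ttt=\widehat\calo/(x_b+x_b'\mid1\leq b\leq a).
\]
Moreover $W(1)=\sum_b(x_b+x_b')g_b$, with $g_b\equiv w'(x_b)$ modulo $x_b+x_b'$. As $w'$ has simple roots, the elements $x_b+x_b'$ and $g_b$ form a regular system of parameters. By Kn\"orrer periodicity \cite{Kno87}, $\sEnd_{W(1)}(\widehat M_\ttt)=\bbf$.

Let $\epsilon_\ttt\in R_1$ be the idempotent cutting out the generalised $\xi_\ttt$-eigenspace of $y_1,\dots,y_n$ inside $e(\bfi^\ttt)$. These idempotents are orthogonal, since $(\bfi^\ttt,\xi_\ttt)$ determines $\ttt$. We have just shown that $\varphi_1(\epsilon_\ttt)H_1\varphi_1(\epsilon_\ttt)=\bbf$. If $\tts$ and $\ttt$ have different shapes, then $\varphi_1(\epsilon_\tts)H_1\varphi_1(\epsilon_\ttt)=0$, because the corresponding modules are supported at different points.

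Next suppose that $\ttt$ and $\tts=s_r\ttt$ are both standard. We claim that $\epsilon_\tts$ and $\epsilon_\ttt$ are equivalent idempotents in $R_1$. Write $\bfi=\bfi^\ttt$. If $i_r=i_{r+1}$, then $((y_r-y_{r+1})\psi_r+1)e(\bfi)$ squares to $e(\bfi)$ and interchanges $y_r$ with $y_{r+1}$, which proves the claim. Otherwise $\psi_r\epsilon_\ttt=\epsilon_\tts\psi_r$ and $\psi_r^2\epsilon_\ttt=Q_{i_r,i_{r+1}}(y_r,y_{r+1})\epsilon_\ttt$. This polynomial vanishes at $\xi_\ttt$ only if $r$ and $r+1$ lie on adjacent diagonals of one component, and in that case $s_r\ttt$ would not be standard. So $\psi_r^2\epsilon_\ttt$ is invertible in $\epsilon_\ttt R_1\epsilon_\ttt$, and by symmetry the claim follows.

Any two standard tableaux of one shape are connected by such moves. So if $\epsilon=\sum_\ttt\epsilon_\ttt$, then $\varphi_1(\epsilon)H_1\varphi_1(\epsilon)$ is a product of matrix algebras of sizes $|\Std(\nu)|$, and $\epsilon R_1\epsilon$ surjects onto it. This product has dimension $c$ by Theorem~\ref{cellular}. Since $\dim R_1\leq c$, we conclude that $\epsilon=1$ and that $\varphi_1$ is an isomorphism.

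\smallskip\noindent
{\bf Step 3: specialisation.} By Step 2, both $R_z$ and $H_z$ are graded free of rank $c$, and $\det\varphi_z\neq0$. This determinant is homogeneous. Its degree is the difference between the sums of the degrees of homogeneous bases of $\scrr^{\ell\La_0}_\beta$ and of $\sEnd_{W_\ell}(\bbm)$. The first sum is $c\,d_\beta/2$ by \eqref{defect}. The generators of $\calo$ have degrees summing to $\sum_ik_i(k_i+1)$, and
\[
a(4\ell+2)-\sum_ik_i(k_i+1)=\sum_ik_i(2\ell-k_i)=d_\beta .
\]
So by (S2) the second sum is also $c\,d_\beta/2$. Hence $\det\varphi_z$ is a non-zero constant, and $\varphi$ is an isomorphism.
\end{proof}

\subsection{Simple modules under the isomorphism}

Let $\calb_\beta$ be the category of direct sums of shifts of summands of the graded $\calo_\beta$-module $\bbm_\beta$. By Proposition~\ref{even} and Theorem~\ref{iso}, if $2\ell+1\neq0$ in $\bbf$, then the image of $\calb_\beta$ in the graded singularity category of $W_\ell$ is equivalent to the category of graded projective $\scrr^{\ell\La_0}_\beta$-modules. The category $\calb_\beta$ itself accounts for all $\ell$ at once.

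\begin{cor}\label{struktur}
The map $\scrr^\infty_\beta\to\End_{\calo_\beta}(\bbm_\beta)$ is an isomorphism. Hence, up to shift, the indecomposable objects $M^D$ of $\calb_\beta$ are indexed by the graded simple $\scrr^\infty_\beta$-modules $D$, and the graded multiplicity of $M^D$ in $M_\bfi$ is the graded dimension of $e(\bfi)D$.
\end{cor}

\begin{proof}
Fix a degree $j$. The gradings on $\scrr^\infty_\beta$ and $\Ext^1_\calo(\bbm,\bbm)$ are bounded below. So for large $\ell$ with $2\ell+1\neq0$, the surjections $\scrr^\infty_\beta\to\scrr^{\ell\La_0}_\beta$ and $\End_\calo(\bbm)\to\sEnd_{W_\ell}(\bbm)$ are both bijective in degree $j$. Now apply Theorem~\ref{iso}. The rest follows by decomposing $e(\bfi)$ into primitive idempotents.
\end{proof}

Given an $\ell$-partition $\nu$ of content $\beta$, we index $u_1,\dots,u_a$ by its diagonal nodes. Let $\mathfrak S_\nu$ be the group of permutations of these nodes which preserve each component. For $g\in\mathfrak S_\nu$, let $\sigma(\nu,g)$ be the state with $u_b$ on strand $1+\operatorname{arm}(gb)$ and $-u_b$ on strand $1+\operatorname{leg}(b)$.

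\begin{cor}\label{decomp}
For every $\ell$, every $\ell$-partition $\nu$ of content $\beta$, and every graded simple $\scrr^\infty_\beta$-module $D$, the ungraded decomposition number is
\[
[\spe\nu:D]=\sum_{g\in\mathfrak S_\nu}\sgn(g)\rk_{\sigma(\nu,g)}M^D .
\]
\end{cor}

\begin{proof}
Simple characters are linearly independent. So it suffices to check the identity after multiplying by $\dim e(\bfi)D$ and summing over $D$. By Corollary~\ref{struktur} and Theorem~\ref{cellular}, we must show that $\sum_g\sgn(g)m_\bfi(\sigma(\nu,g))$ counts the standard $\nu$-tableaux with residue sequence $\bfi$.

We use the involution of Gessel and Viennot \cite{GV85}. Let a second permutation $g'$ act on the leg lengths, and weight the histories by $\sgn(gg')$. By relabelling the $u_b$, this multiplies our sum by $|\mathfrak S_\nu|$. Say that $u_b$ and $u_{b'}$ (or $-u_b$ and $-u_{b'}$) {\sf collide} if they share a strand and $b,b'$ lie in the same component. At the first collision, interchange the later moves of the two elements, giving priority to the positive elements if both signs collide at once. This is a sign-reversing involution on the histories with a collision.

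In a history without collisions, the pairs from each component remain in their order of creation, so $g=g'$. The successive states are then the Frobenius coordinates of a growing $\ell$-partition. Thus these histories correspond to a standard tableau with residue sequence $\bfi$, together with one of $|\mathfrak S_\nu|$ labellings of the pairs.
\end{proof}

The categories $\calb_\beta$ have a description which makes no reference to the functor $F_0$. We {\sf merge} two adjacent strands by restricting scalars to the coefficients of $P_iP_{i+1}$, and we {\sf split} a strand by the corresponding extension of scalars. Empty strands are allowed in both operations. We {\sf juxtapose} $M$ and $M'$ by forming $M\boxtimes M'=M\otimes_\bbf M'$, with the strands of $M'$ placed to the right of those of $M$.

\begin{lem}\label{generate}
The categories $\calb_\beta$ form the smallest family which contains $\Omega=\bbf[x+x',xx']/(x+x')$ and is closed under merging, splitting, juxtaposition, shifts, direct sums and summands.
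\end{lem}

\begin{proof}
We have $\Omega=M_{(0)}$. The module $F_0M$ is a merge of $\Omega\boxtimes M$, and for $i\geq1$ the functor $F_i$ is a split followed by a merge. So any such family contains every $M_\bfi$.

Conversely, by Lemma~\ref{typeA} our categories are closed under $E_i$ and $F_i$ for $i\geq1$. The functors $F_i^{k_i}$ and $E_i^{k_{i+1}}$ are direct sums of shifts of the functors which move a whole strand onto its neighbour. This allows us to merge strands, and to insert or delete empty strands. If $k_{i+1}=0$, then $F_i^b$ is a direct sum of shifts of a split. Finally, $M_\bfi\boxtimes M'$ is obtained by inserting empty strands to the left of $M'$ and applying $F_{i_n}\cdots F_{i_1}$.
\end{proof}

Suppose that $\beta=k_1\eps_1+\dots+k_K\eps_K$, and set $\bar\beta=k_K\eps_1+\dots+k_1\eps_K$. For $\nu$ of content $\beta$, let $\bar\nu$ be obtained by replacing each Frobenius coordinate $p$ by $K-1-p$. For another $\ell$-partition $\nu'$, let $\nu*\nu'$ be obtained by increasing the Frobenius coordinates of $\nu'$ by $K$ and adjoining them, component by component, to those of $\nu$.

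\begin{cor}\label{symmetries}
There are operations $D\mapsto\bar D$ and $(D,D')\mapsto D*D'$ on simple modules, independent of $\ell$, such that
\[
[\spe{\bar\nu}:\bar D]=[\spe\nu:D],\qquad[\spe{\nu*\nu'}:D*D']=[\spe\nu:D]\,[\spe{\nu'}:D'].
\]
If $2\ell+1\neq0$ in $\bbf$, then $\scrr^{\ell\La_0}_\beta$ and $\scrr^{\ell\La_0}_{\bar\beta}$ are graded Morita equivalent.
\end{cor}

\begin{proof}
The description in Lemma~\ref{generate} is unchanged when we reverse the order of the strands. So reversal gives an equivalence $\calb_\beta\simeq\calb_{\bar\beta}$, which defines $\bar D$. Reversal also preserves $W_\ell$, which gives the Morita equivalence. The endomorphism ring of $M^D\boxtimes M^{D'}$ is a tensor product of graded local rings with residue field $\bbf$. So this module is indecomposable, and it defines $D*D'$.

Both formulae now follow from Corollary~\ref{decomp}. For the second, note that $M^D\boxtimes M^{D'}$ has rank zero at any state in which some pair $\pm u_b$ is divided between the two groups of strands. At all other states its rank is the product of the two ranks.
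\end{proof}

\begin{eg}
Let $\beta=\eps_1+\eps_2+\eps_3+\eps_4$, so that $\calo_\beta=\bbf[x_1,\dots,x_4]$, and let $e_j$ be the $j$th elementary symmetric polynomial. By Lemma~\ref{generate}, $\calb_\beta$ contains the cyclic modules
\[
\calo/(x_1+x_2,\,x_3+x_4),\qquad\calo/(e_1,\,(x_1+x_2)(x_1+x_3)),\qquad\calo/(e_1,e_3).
\]
They are the coordinate rings of unions of one, two and three planes. For $\ell\geq2$ the weight $\ell\La_0-\beta$ has multiplicity three in $V(\ell\La_0)$, so these are all of the indecomposables. In level one only two simple modules remain: the third module is split from a strand with four roots, on which $W_1$ has no critical point.
\end{eg}

The remaining dominant weights are obtained as quotients.

\begin{cor}\label{allweights}
Let $\La$ be any dominant weight of level $\ell$ in type $\ttc_\infty$, and suppose that $2\ell+1\neq0$ in $\bbf$. Then $\scrr^\La_\beta$ is a graded quotient of $\sEnd_{W_\ell}(X)$ for some $\beta'$ and some $X\in\calb_{\beta'}$.
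\end{cor}

\begin{proof}
Choose $K$ so that $\La$ and $\beta$ are supported on $J=\{0,\dots,K-1\}$. By symplectic Howe duality \cite{How95}, the restriction of $V(\La_0)$ from $\mathfrak{sp}_{4K}$ to $\mathfrak{sp}_{2K}$ contains every fundamental module. The ring $\bigoplus_\ell V(\ell\La_0)$ is a domain, so multiplying highest weight vectors shows that the restriction of $V(\ell\La_0)$ contains $V(\La)$. By the crystal structure, there is a simple module $L$ for some $\scrr^{\ell\La_0}_\omega$ satisfying the hypotheses of Theorem~\ref{minimal} with $\lambda=\La$.

Let $P$ be the projective cover of $L$. For $\bfi,\bfj\in I^\beta$, the module $\Res_\bfi\Ind_\bfj L$ is semisimple. So by adjunction every map $\Ind_\bfi P\to\Ind_\bfj L$ factors through $\Ind_\bfi L$. Hence every endomorphism of the projective module $\bigoplus_\bfi\Ind_\bfi P$ descends to $\bigoplus_\bfi\Ind_\bfi L$, and every endomorphism of the latter lifts. By Theorem~\ref{minimal} this gives a surjection onto $\scrr^\La_\beta$. Take $X\in\calb_{\omega+\beta}$ corresponding to $\bigoplus_\bfi\Ind_\bfi P$.
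\end{proof}

\subsection{The derived Morita equivalence}

We conclude by comparing level $\ell$ in type $\ttc_\infty$ with level $2\ell$ in type $\tta_\infty$.

\begin{thm}\label{morita}
Suppose that $2\ell+1\neq0$ in $\bbf$, that $\scrr^{\ell\La_0}_\beta\neq0$, and that $a=\ell m$ for an integer $m$. Set $\omega=2\ell(\eps_1+\dots+\eps_m)$.
\begin{enumerate}
\item There is a non-zero idempotent $e$ with $e\scrr^{\ell\La_0}_\beta e\cong\scrr^{2\ell\La_m}_{\beta-\omega}(\tta_\infty)$ as graded algebras.
\item There are $\bbz/2$-graded dg algebras $\mathcal R^\ttc$ and $\mathcal R^\tta$, with no odd cohomology, such that
\[
H(\mathcal R^\ttc)\cong\scrr^{\ell\La_0}_\beta(\ttc_\infty),\qquad H(\mathcal R^\tta)\cong\scrr^{2\ell\La_m}_{\beta-\omega}(\tta_\infty).
\]
They are derived Morita equivalent: the perfect derived category of each is the idempotent completion of $\Dsg(\calo_\beta/W_\ell)$.
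\end{enumerate}
\end{thm}

\begin{proof}
The only $\ell$-partition of content $\omega$ is the one whose components are all $m\times m$ squares. By Theorem~\ref{cellular}, $\scrr^{\ell\La_0}_\omega$ is therefore a matrix algebra, and its simple module $L$ is projective. For $i\geq1$, some coordinate of $\omega-\alpha_i$ lies outside $[0,2\ell]$, so $\Res_iL=0$. The restriction of $\ell\La_0-\omega$ to these nodes is $2\ell\La_m$.

Since $\scrr^{\ell\La_0}_\beta\neq0$, the sequence $(k_i)$ is a composition of $2\ell m$ with parts at most $2\ell$. So $\gamma=\beta-\omega$ is a sum of simple roots $\alpha_i$ with $i\geq1$, and $2\ell\La_m-\gamma$ is a weight of the type $\tta$ module $V(2\ell\La_m)$. Thus $\scrr^{2\ell\La_m}_\gamma(\tta_\infty)\neq0$. Let $e_0\in\scrr^{\ell\La_0}_\omega$ be a primitive homogeneous idempotent, and let $e=e_0\otimes1_\gamma$. Up to shifts, $\scrr^{\ell\La_0}_\beta e=\bigoplus_{\bfi\in I^\gamma}\Ind_\bfi L$, so (1) follows from Theorem~\ref{minimal}.

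Lift $e$ to an idempotent in the finite-dimensional degree zero part of $\scrr^\infty_\beta$. Let $\mathcal R^\ttc$ and $\mathcal R^\tta$ be the dg endomorphism algebras of the matrix factorisations of $W_\ell$ corresponding to $\bbm$ and $e\bbm$. Their cohomology is given by Theorem~\ref{iso} and (1). In particular, both objects are non-zero in $\Dsg(\calo/W_\ell)$, so by (S3) each generates it as a thick subcategory. The last claim is now derived Morita theory for dg categories \cite{Kel94,Dyc11}.
\end{proof}

\begin{rem}
For $\ell=1$ the divisibility condition is empty, and the dg structures are not needed. The idempotent $e$ is then full by \cite{BMSS}, where all fundamental weights and all characteristics are treated. For $\ell=2$ and $\beta$ as in the example above, the type $\ttc$ algebra has three simple modules and the type $\tta$ algebra has one. So Theorem~\ref{morita}(2) cannot be strengthened to a derived equivalence between the cohomology algebras.
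\end{rem}

\begin{rem}
Corollaries~\ref{struktur} and~\ref{decomp} hold for every $\ell$ in every characteristic other than $2$, since their statements do not involve $W_\ell$. The condition $2\ell+1\neq0$ is needed only to make the singularity of $W_\ell$ isolated. Characteristic $2$, and the corresponding problem for affine type $\ttc$, are not covered by our arguments.
\end{rem}

\end{document}
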